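# The inner rank from one matrix equation: an elementary proof of the Hoffmann–Mai–Speicher theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoffmann, Mai and Speicher decide whether a linear matrix in noncommuting variables is full by measuring the atom at zero of a matrix-valued semicircular element. We prove the underlying rank–atom theorem, including its regularity assertion, and the correctness of their algorithm with its original constants. Once the standard equation $W^{-1}=y+\eta(W)$ is written down, the proof is finite-dimensional and elementary. It also gives an explicit regularity exponent and shows that one run of the algorithm determines the rank.

## 1. Statement and context

Let $a_1,\dots,a_n\in M_N(\mathbb C)$ be selfadjoint. We exclude the trivial case in which all of them vanish. Let $s_1,\dots,s_n$ be free standard semicircular elements in a tracial $W^*$-probability space $(\mathcal M,\tau)$. Put
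$$A=\sum_k a_kx_k,\qquad S=\sum_k a_k\otimes s_k,\qquad \eta(X)=\sum_k a_kXa_k,\qquad L=\|\eta(1)\|.$$
The *inner rank* $\operatorname{rank}A$ is the least $r$ such that $A$ is the product of an $N\times r$ and an $r\times N$ matrix over $\mathbb C\langle x_1,\dots,x_n\rangle$. Write $\operatorname{tr}=\frac1N\operatorname{Tr}$, let $\mu$ be the distribution of $S$ under $\operatorname{tr}\otimes\tau$, and set
$$d=N-\operatorname{rank}A,\qquad \theta(y)=\int\frac{y^2}{y^2+t^2}\,d\mu(t).$$

**Theorem.**

**(A)** *There is a constant $C$, depending on the $a_k$, such that*
$$0\le\theta(y)-\frac dN\le C\,y^{2/(N+1)}\qquad(0<y<1).$$
*Consequently $\operatorname{rank}A=N(1-\mu(\{0\}))$, so $\mu(\{0\})\in\frac1N\mathbb Z$, and $\mu$ is of regular type:*
$$\mu\big([-r,r]\setminus\{0\}\big)\le 2C\,r^{2/(N+1)}\qquad(0<r<1).$$

**(B)** *If the $a_k$ have integer entries, then*
$$\theta(y)-\frac dN\le\frac{\log(4L)}{\log(L/y^2)}\qquad(0<y<1).$$
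*Consequently $\theta(y_\delta)\le d/N+\delta/2$ for $0<\delta\le1$, where*
$$y_\delta=(4eL)^{1/2-1/\delta}\Big(\frac{\delta}{2e}\Big)^{1/2}.$$

**(C)** *Let the $a_k$ have integer entries, and put $y=y_{1/(2N)}$. Starting from $X=1$, iterate $X\mapsto(y+\eta(X))^{-1}$ until*
$$\|X^{-1}-y-\eta(X)\|<\frac{y}{4N+1}.$$
*The iteration stops, and $\tilde\theta=y\operatorname{tr}X$ satisfies $-\frac14<N\tilde\theta-d<\frac12$. Thus $A$ is full if and only if $\tilde\theta<3/(4N)$, and in all cases $d$ is the integer nearest to $N\tilde\theta$.*

This contains the main result of [HMS] in both its structural and its algorithmic form.

* Part (A) contains all three assertions of their rank–atom theorem (Theorem 4.3).
* Part (B) contains their key estimate (Corollary 4.9), that $\theta(y_\delta)\le\delta$ for $0<\delta<2$ when $S$ is invertible as an unbounded operator. Indeed, invertibility means $\mu(\{0\})=0$, and the range $\delta\ge1$ is trivial because $\theta\le1$.
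* Part (C) contains the termination and correctness of their Algorithm 1, whose iterate is $w=-iX$.

As in [HMS], arithmetic is exact and no polynomial running time is claimed. Their appendix also studies the iteration at points other than $iy\cdot1$. Algorithm 1 does not use such points, and we do not treat them.

### Previous proofs

In [HMS], the rank formula comes from the work of Mai, Speicher and Yin on realizing the free field by operators [MSY]. Quantization of the atom and regularity come from the Atiyah-property and algebraicity theorems of Shlyakhtenko and Skoufranis [SS]. These sources treat more general operators, but the route gives no value for the exponent. Exact exponents for variance profiles are due to Krüger and Renfrew [KR].

The threshold $y_\delta$ rests on a lower bound for the Fuglede–Kadison determinant of $S$. Mai and Speicher [MS] prove it by expressing that determinant through Gurvits's capacity [Gu] and improving the capacity bound of [GGOW]. Termination rests on the Earle–Hamilton theorem, following [HRS].

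This is the simplest complete route I know of. I was not able to search the recent literature.

### What is new

The proof below uses none of those results. One pigeonhole argument on the eigenvalues of an $N\times N$ matrix gives the rank formula, quantization and regularity together. The threshold comes from comparing volumes of sublattices of $\mathbb Z^N$.

The conclusions are also stronger in two respects left open in [HMS]. The regularity exponent is explicit, and (B) and (C) give the rank of a non-full pencil without enlarging it.

### Borrowed ideas

Section 2 is standard, and Lemma 1 is a case of results of Cohn and of Fortin and Reutenauer [FR]. The lower bound in Section 3 adapts a standard operator-scaling argument [Gu, GGOW]. Reading shrunk subspaces from the spectrum of a scaling matrix has a precedent in [FSG]. Section 4 uses Thompson's metric [T]. The minimizing lattices in Section 5 come from the canonical filtration of Stuhler and Grayson [St, Gr]. For $d=0$, Lemma 4 also follows from the capacity bound in [MS]. Everything needed from these sources is proved here.

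## 2. Two standard facts

Scalars stand for multiples of the identity, and $X<Y$ means that $Y-X$ is positive definite. We use that $\eta$ preserves order, that $\operatorname{tr}(X\eta(Y))=\operatorname{tr}(\eta(X)Y)$, and that $\operatorname{tr}(XY)\ge0$ for $X,Y\ge0$. All projections are orthogonal.

For a subspace $V\subseteq\mathbb C^N$, write $\mathcal AV=\sum_k a_kV$.

**Lemma 1.** $d=\max_V(\dim V-\dim\mathcal AV)$.

*Proof.* If $P$ and $R$ project onto $V$ and $\mathcal AV$, then $A=A(1-P)+RAP$. Hence $\operatorname{rank}A\le N-\dim V+\dim\mathcal AV$.

Conversely, let $A=BC$ with inner dimension $r=\operatorname{rank}A$. Let $B_0,C_0$ be the constant terms and $B_k,C_k$ the coefficients of $x_k$. Then
$$B_0C_0=0,\qquad a_k=B_0C_k+B_kC_0.$$
The first identity gives $\operatorname{rank}B_0+\operatorname{rank}C_0\le r$. The second gives $\mathcal AV\subseteq\operatorname{im}B_0$ for $V=\ker C_0$. So $\dim V-\dim\mathcal AV\ge N-r$. ∎

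**Lemma 2.** *For each $y>0$ there is an $N\times N$ matrix $W>0$ such that*
$$W^{-1}=y+\eta(W),\qquad\theta(y)=y\operatorname{tr}W.\tag{1}$$

*Proof.* This is the usual semicircular equation on the imaginary axis. Since $\mu$ depends only on the joint moments of the $s_k$, we may use their Fock model [VDN]. The Hilbert space has the words in $1,\dots,n$ as an orthonormal basis, and $s_k=\ell_k+\ell_k^*$, where $\ell_k$ prefixes the letter $k$. The state is the vector state of the empty word.

Thus $S$ is a block matrix indexed by the rooted $n$-ary tree, with block $a_k$ on the edge between $u$ and $ku$. Let $G$ be the root block of $(iy-S)^{-1}$. Deleting the root leaves $n$ copies of the same tree, so the Schur complement formula gives $G=(iy-\eta(G))^{-1}$.

Now $(iy-S)^{-1}=-(iy+S)(y^2+S^2)^{-1}$. The operator $S(y^2+S^2)^{-1}$ reverses the parity of word length, so its root block vanishes. Hence $G=-iW$, where $W>0$ is the root block of $y(y^2+S^2)^{-1}$. Both identities follow. ∎

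From now on we fix $0<y<1$ and write $\theta=\theta(y)$. By (1),
$$W\le 1/y,\qquad W\eta(W)=\eta(W)W=1-yW.\tag{2}$$

## 3. Proof of (A)

### Lower bound

Put $b_k=W^{1/2}a_kW^{1/2}$, so that $\sum_k b_k^2=1-yW$. Choose $V$ attaining the maximum in Lemma 1. Let $P$ and $R$ project onto $W^{-1/2}V$ and $W^{1/2}\mathcal AV$. Then $b_kP=Rb_kP$, so in the Hilbert–Schmidt norm
$$\operatorname{Tr}P-N\theta\le\operatorname{Tr}\big(P(1-yW)\big)=\sum_k\|b_kP\|_2^2\le\sum_k\|Rb_k\|_2^2=\operatorname{Tr}\big(R(1-yW)\big)\le\operatorname{Tr}R.$$
Hence $N\theta\ge\operatorname{Tr}P-\operatorname{Tr}R=d$.

### Upper bound

There is a constant $c>0$, depending only on the $a_k$, such that for all projections $P,R$,
$$\operatorname{tr}\big((1-R)\eta(P)\big)<c\quad\Longrightarrow\quad\operatorname{tr}P-\operatorname{tr}R\le d/N.\tag{3}$$
Indeed, the pairs with $\operatorname{Tr}P-\operatorname{Tr}R\ge d+1$ form a compact set. By Lemma 1, the continuous function $\operatorname{Tr}((1-R)\eta(P))=\sum_k\|(1-R)a_kP\|_2^2$ has no zero on that set.

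Put $\varepsilon=y^{2/(N+1)}$. The points $y,\ y/\varepsilon,\ \dots,\ y/\varepsilon^{N+1}=1/y$ cut $(y,1/y]$ into $N+1$ half-open intervals. One of these, say $(\varepsilon t,t]$, contains no eigenvalue of $W$. Note that $y\le\varepsilon t$ and $yt\le1$. Take the spectral projections
$$P=\mathbf 1_{\{W>t\}},\qquad R=\mathbf 1_{\{W<1/(ct)\}}.$$
Since $P\le W/t$ and $1-R\le ctW$,
$$\operatorname{tr}\big((1-R)\eta(P)\big)\le c\operatorname{tr}\big(W\eta(W)\big)=c(1-\theta)<c.$$
So (3) gives $\operatorname{tr}P-\operatorname{tr}R\le d/N$.

The gap in the spectrum means that $W'=W-WP$ satisfies $0\le W'\le\varepsilon t$. Multiply the equation for $W^{-1}$ in (1) by $RW$ and take the trace:
$$\operatorname{tr}R=\operatorname{tr}\big(RW(y+\eta(W'))\big)+\operatorname{tr}\big(RW\eta(WP)\big).$$
The first term is at most $(1+L)\varepsilon/c$, because $0\le RW\le1/(ct)$ and $y+\eta(W')\le(1+L)\varepsilon t$. Since $RW\le W$, the second term is at most
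$$\operatorname{tr}\big(W\eta(WP)\big)=\operatorname{tr}\big((1-yW)P\big)=\operatorname{tr}P-\theta+y\operatorname{tr}W'\le\operatorname{tr}P-\theta+\varepsilon.$$
With $C=1+(1+L)/c$ we obtain
$$\theta\le\operatorname{tr}P-\operatorname{tr}R+C\varepsilon\le\frac dN+C\,y^{2/(N+1)}.$$

### Consequences for $\mu$

By dominated convergence, $\theta(y)\to\mu(\{0\})$ as $y\downarrow0$. Thus $\mu(\{0\})=d/N$. The integrand defining $\theta(r)$ is at least $\frac12$ on $[-r,r]$, so
$$\mu\big([-r,r]\setminus\{0\}\big)\le2\big(\theta(r)-\mu(\{0\})\big)\le2C\,r^{2/(N+1)}.$$
This proves (A), and with it the whole rank–atom theorem. ∎

## 4. The iteration

**Lemma 3.** *Let $X>0$ and $h(X)=(y+\eta(X))^{-1}$.*

1. *The iterates $h^m(X)$ converge to $W$.*
2. *If $\|X^{-1}-y-\eta(X)\|<\sigma y$ with $0<\sigma<1$, then $|y\operatorname{tr}X-\theta|<\sigma/(1-\sigma)$.*

*Proof.* Let $t=\rho(X)$ be the least $t\ge1$ with $t^{-1}W\le X\le tW$. This condition is equivalent to $t^{-1}W^{-1}\le X^{-1}\le tW^{-1}$.

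(1) Since $\eta(W)<W^{-1}$, there is $q\in(0,1)$ with $\eta(W)\le qW^{-1}$. From $h(X)^{-1}=W^{-1}+\eta(X-W)$ we get
$$(1-q+q/t)\,W^{-1}\le h(X)^{-1}\le(1-q+qt)\,W^{-1}.$$
Convexity of $x\mapsto1/x$ gives $1-q+q/t\ge(1-q+qt)^{-1}$. Hence $\rho(h(X))-1\le q(\rho(X)-1)$, and convergence follows.

(2) Suppose $t\ge1/(1-\sigma)$. Then $t^{-1}\le1-\sigma$ and $t\ge1+\sigma$, so
$$t^{-1}y<X^{-1}-\eta(X)<ty.$$
Adding $t^{-1}\eta(W)\le\eta(X)\le t\eta(W)$ gives $t^{-1}W^{-1}<X^{-1}<tW^{-1}$. This contradicts the minimality of $t$. Thus $t<1/(1-\sigma)$, and
$$|y\operatorname{tr}X-\theta|\le(t-1)\theta<\frac{\sigma}{1-\sigma}.\qquad∎$$

## 5. Integer coefficients

Assume now that the $a_k$ have integer entries. Then $L\ge1$, because $\eta(1)$ is a nonzero integer matrix. Also $W=\lim h^m(1)$ is real. We bound $\det W$ in terms of $d$, and then $\theta$ in terms of $\det W$.

**Lemma 4.** $\det W\le y^{-d}$.

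*Proof.* **Step 1: lattices of least volume.** Let $X>0$ be real, with associated norm $|u|_X=(u^TXu)^{1/2}$. For a subgroup $\Lambda\subseteq\mathbb Z^N$ with basis matrix $B$, let $v_X(\Lambda)=\det(B^TXB)$ be its squared covolume, with $v_X(0)=1$.

If $\Lambda$ has rank $r$, then $v_X(\Lambda)$ is the value of the positive definite form $\bigwedge^rX$ at a nonzero integer vector. So $v_X$ attains a minimum in each rank $r$, and this minimum is at least the product of the $r$ smallest eigenvalues of $X$.

Put $m(X)=\min_\Lambda v_X(\Lambda)$, the minimum over all ranks. For a minimizer $\Lambda$, the group $\mathbb Z^N/\Lambda$ is torsion-free, since a proper enlargement of finite index decreases covolume. By the eigenvalue bound,
$$\text{the only minimizer is }0\text{ if }X>1,\text{ and is }\mathbb Z^N\text{ if }X<1.\tag{4}$$

**Step 2: the coefficients map one minimizer into another.** For $t>0$ put $E=tW^{-1}$ and $F=tW$. Let $\Lambda=\Lambda_t$ be a minimizer for $E$ of least rank, and let $M=M_t$ be any minimizer for $F$. We claim that $a\Lambda\subseteq M$ for each $a=a_k$.

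Set $\Lambda'=\{u\in\Lambda:au\in M\}$ and $M'=M+a\Lambda$. Then $a$ induces an isomorphism $\Lambda/\Lambda'\cong M'/M$. The latter group is torsion-free, hence free. Choose $u_1,\dots,u_r\in\Lambda$ lifting a basis of $\Lambda/\Lambda'$. These vectors extend a basis of $\Lambda'$ to one of $\Lambda$, and their images extend a basis of $M$ to one of $M'$. By Gram–Schmidt, with real spans,
$$\frac{v_E(\Lambda)}{v_E(\Lambda')}=\prod_{j=1}^r\operatorname{dist}_E\big(u_j,\operatorname{span}(\Lambda',u_1,\dots,u_{j-1})\big)^2,$$
$$\frac{v_F(M')}{v_F(M)}=\prod_{j=1}^r\operatorname{dist}_F\big(au_j,\operatorname{span}(M,au_1,\dots,au_{j-1})\big)^2.$$
Since $aWa\le\eta(W)\le W^{-1}$, we have $|au|_F\le|u|_E$ for all $u$. So each factor in the second product is at most the corresponding factor in the first. The second product is at least $1$, because $M$ is a minimizer. Hence $v_E(\Lambda')\le v_E(\Lambda)$, and the choice of $\Lambda$ forces $r=0$. This proves the claim.

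Lemma 1, applied to the complex span of $\Lambda_t$, now gives
$$\operatorname{rank}\Lambda_t-\operatorname{rank}M_t\le d.$$
By (2) and (4), $M_t=\mathbb Z^N$ for $t<y$ and $\Lambda_t=0$ for $t>1/y$. So this difference is at most $0$ outside $[y,1/y]$.

**Step 3: integration over the scale.** We have $v_{tX}(\Lambda)=t^{\operatorname{rank}\Lambda}v_X(\Lambda)$. Thus $\log m(tX)$ is the minimum of $N+1$ affine functions of $\log t$, and away from its corners its slope is the rank of any minimizer. Therefore
$$f=\log m(tW^{-1})-\log m(tW)$$
is continuous and piecewise affine in $\log t$, with slope at most $d$ for $y<t<1/y$ and at most $0$ elsewhere. By (4), $f=-2\log\det W$ for small $t$, and $f=0$ for large $t$. Hence $2\log\det W\le 2d\log(1/y)$. ∎

### Proof of (B)

Write $W=\sum_jw_jP_j$ with mutually orthogonal rank-one projections $P_j$. The numbers $\gamma_{jl}=\operatorname{Tr}(P_j\eta(P_l))$ are nonnegative and symmetric in $j,l$, and their sum is $\operatorname{Tr}\eta(1)\le NL$. The diagonal entries of the identity in (2) read
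$$yw_j+\sum_l\gamma_{jl}w_jw_l=1.\tag{5}$$
Apply $x\log x\ge-1/e$ to $x=yw_j$ and to $x=Lw_jw_l$, and sum with weights $2$ and $\gamma_{jl}/L$ respectively:
$$2\sum_j yw_j\log(yw_j)+\sum_{j,l}\gamma_{jl}w_jw_l\log(Lw_jw_l)\ge-\frac{3N}e\ge-N\log4.$$
Expand the logarithms. By (5), each $\log w_j$ has coefficient $2$, and the left side equals
$$2\log\det W+2N\theta\log y+N(1-\theta)\log L.$$
Rearranging, and then using Lemma 4 and $L\ge1$, we obtain
$$\theta\log\frac L{y^2}\le\log(4L)+\frac2N\log\det W\le\log(4L)+\frac dN\log\frac L{y^2}.$$
This is the first assertion of (B). For $0<\delta\le1$,
$$y_\delta^2=2\delta e^{-2/\delta}\,L(4L)^{-2/\delta}\le L(4L)^{-2/\delta}<1.$$
So $\log(L/y_\delta^2)\ge(2/\delta)\log(4L)$, which gives the second assertion. ∎

### Proof of (C)

By Lemma 3(1), the iterates tend to $W$. The residual $X^{-1}-y-\eta(X)$ therefore tends to zero, and the iteration stops. Lemma 3(2) with $\sigma=1/(4N+1)$ gives $|N\tilde\theta-N\theta|<\frac14$. Parts (A) and (B), with $\delta=1/(2N)$, give $0\le N\theta-d\le\frac14$. Together these yield
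$$-\tfrac14<N\tilde\theta-d<\tfrac12.\qquad∎$$

**Remark.** Parts (B) and (C) also hold for entries in $\mathbb Z[i]$, a case mentioned in [HMS]. Regard each $a_k$ as a symmetric integer matrix acting on $\mathbb R^{2N}$. The resulting tuple is unitarily equivalent to $(a_k\oplus\overline{a_k})_k$, so $\mu$ and $L$ are unchanged. Since $d/N=\mu(\{0\})$, part (B) involves only $\mu$ and $L$ and carries over. Part (C) then follows as above.
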